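\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sg}[2]{\mathsf{#1}_{#2}}
\newcommand{\SG}{\mathsf{SG}_{cnw}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Groups of step functions and $\R$-factorizability of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of Reznichenko's theorem: there are topological groups $\sg G1$, $\sg H1$, $\sg G2$, $\sg H2$ with Lindel\"of countable powers such that neither $\sg G1\times\sg H1$ nor $\sg G2\times\sg H2$ is $\R$-factorizable, (1) the first product has a discrete family of $2^\om$ open sets, and (2) the second is separable, is not normal, and has extent $2^\om$. The groups consist of step functions on the rationals, and the main tool is the bisection method.
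\end{abstract}

\end{frontmatter}

\section{Introduction}

A topological group is \emph{$\R$-factorizable} when each of its continuous real-valued functions is a continuous homomorphism to a separable metrizable group followed by a continuous function. Every Lindel\"of group has this property \cite[Theorem 8.1.6]{AT}. Tkachenko \cite{Tk} asked whether it is preserved by products of two groups. Reznichenko \cite{Rez} and Sipacheva \cite{Sip} independently showed that it is not; see \cite{RS} for later developments.

Reznichenko's theorem provides two pairs of groups with Lindel\"of countable powers. The product of the first pair is not pseudo-$\aleph_1$-compact, and the product of the second is separable and not normal. In both products, factorization fails even through semitopological groups with a countable network. This note gives a simpler proof of the whole statement (Theorem \ref{t:main}).

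The proof in \cite{Rez} rests on two substantial results: the Okunev--Tamano theorem on countable powers of Michael-type lines \cite{OT}, and the Gartside--Reznichenko--Sipacheva theorem on retracts of free Boolean topological groups \cite{GRS}. It then transfers non-factorizability from products of spaces to products of groups. The example in \cite{Sip} has different properties (one factor is second countable) and uses the same retraction theorem together with dimension theory.

Here the groups and their topologies are written down explicitly. Free topological groups and the retraction theorem are replaced by an elementary observation about locating a jump of a step function by bisection (Lemma \ref{l:bisection}). It yields one clopen set and one discrete family, which serve for both products at once, and no theory of factorizable products of spaces is needed. The required case of the Okunev--Tamano theorem is proved in Section \ref{sec:line}. Beyond textbook facts, only Jones' lemma is quoted.

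Several ideas are borrowed. The plan of dividing the line into three parts and using the diagonal and the order relation comes from \cite{Rez}. The result of Section \ref{sec:line} belongs to Okunev and Tamano. Its proof below combines Bernstein's recursion with a Cantor scheme; Bernstein-type sets were applied to Lindel\"of powers by Przymusi\'nski \cite{Prz}. Bisection is a binary form of the parity idea behind the retraction of \cite{GRS} (see also \cite{Sip}). A group generated by one-jump functions, with a topology of uniform convergence, was used for another purpose by Banakh, Guran and Ravsky \cite{BGR}.

\section{Notation and definitions}

A group with a topology is \emph{semitopological} if all its translations are continuous. As in \cite{Rez}, a topological group $G$ is \emph{$\SG$-factorizable} if every continuous $f\colon G\to\R$ can be written as $\psi\circ\ph$, where $\ph$ is a continuous homomorphism to a semitopological group $T$ with a countable network and $\psi\colon T\to\R$ is continuous. Every $\R$-factorizable group is $\SG$-factorizable.

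The \emph{discrete Suslin number} of a space is the supremum of the sizes of its discrete families of nonempty open sets. The \emph{extent} is the supremum of the sizes of its closed discrete subsets. \emph{Jones' lemma} \cite{Jones} says that a separable space with a closed discrete subset of size $2^\om$ is not normal.

For $M\subset\R$, let $\R_{[M]}$ be the line in which the points of $M$ keep their Euclidean neighborhoods and all other points are isolated.

Let $K=\{0,1\}^\om$ be the Cantor set, and let $z|n$ be the string of the first $n$ digits of $z\in K$. We say that a function $p\colon K\to\R$ \emph{isolates} $z$ if $z$ is an isolated point of the fiber $p^{-1}(p(z))$.

Let $G$ be a subgroup of $\Z_2^{\Q}$ and let $\cS$ be a family of subsets of $\Q$ containing all singletons. We write $(G,\cS)$ for $G$ with the topology of uniform convergence on the members of $\cS$. A basic neighborhood of $g$ consists of all $g'\in G$ that agree with $g$ on finitely many given members of $\cS$. The basic neighborhoods of zero are subgroups, so this is a group topology. It contains the topology of pointwise convergence and hence is Hausdorff.

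\section{Partition of the line}
\label{sec:line}

\begin{lemma}\label{l:partition}
There is a partition $\R=A\cup B\cup C$ with $\Q\subset C$ such that each $M\in\{A,B,C\}$ has the following property:
\begin{itemize}
\item[$(\star)$] for every sequence of continuous functions $p_i\colon K\to\R$, $i\in\om$, there is $z\in K$ such that $p_i(z)\in M$ whenever $p_i$ isolates $z$.
\end{itemize}
\end{lemma}

\begin{proof}
List in order type $2^\om$ all pairs consisting of such a sequence and one of the three colors $A$, $B$, $C$. Give the rationals the color $C$. We treat the pairs in turn, coloring countably many reals at each step.

When the pair $((p_i),M)$ is reached, fewer than $2^\om$ reals have been colored. A subset of $K$ has at most countably many isolated points. Hence some $z\in K$ is not an isolated point of any fiber $p_i^{-1}(x)$ with $i\in\om$ and $x$ colored. Whenever $p_i$ isolates $z$, the number $p_i(z)$ is thus still uncolored, and we give it the color $M$. At the end, all remaining reals get the color $C$.
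\end{proof}

Taking all $p_i$ equal to one embedding, we see that $C$ meets every copy of $K$ in $\R$. Since $[0,1]$ contains $2^\om$ disjoint copies of $K$, the set
\[
C_0=C\cap[0,1]
\]
has cardinality $2^\om$.

\begin{proposition}\label{p:power}
If $M$ satisfies $(\star)$, then $(\R_{[M]})^\om$ is Lindel\"of.
\end{proposition}

\begin{proof}
Suppose that an open cover $\cU$ has no countable subcover. Call a subset of $\R^\om$ \emph{thin} if countably many members of $\cU$ cover it, and \emph{thick} otherwise. Let $\pi_i$ be the $i$th projection. Closures and diameters below are Euclidean.

\emph{Splitting. For every thick $W$ and $n\in\om$ there are thick $W_0,W_1\subset W$ such that, for each $i\le n$, the sets $\pi_i(W_0)$ and $\pi_i(W_1)$ have diameter at most $2^{-n}$ and either are both singletons or have disjoint closures.}

Indeed, for $i=0,\dots,n$ in turn, replace $W$ by a thick set of the form $W\cap\pi_i^{-1}(t)$ if there is one. Afterwards each $\pi_i|_W$, $i\le n$, is constant or has only thin fibers. Since $\R^\om$ is second countable, the points of $W$ having a Euclidean neighborhood with thin trace on $W$ form a thin set $Z$. Pick $x\in W\setminus Z$. Avoiding finitely many thin fibers, pick $y\in W\setminus Z$ with $y_i\ne x_i$ for all $i\le n$ such that $\pi_i|_W$ is not constant. The traces on $W$ of sufficiently small Euclidean neighborhoods of $x$ and $y$ are as required.

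Put $W_\varnothing=\R^\om$. For each binary string $s$, obtain $W_{s0}$ and $W_{s1}$ by splitting $W_s$, with $n$ the length of $s$. For $z\in K$ and $i\in\om$, the sets $\pi_i(W_{z|n})$ decrease and have diameter at most $2^{1-n}$ when $n>i$. So their closures have a single common point $p_i(z)$, and $p_i\colon K\to\R$ is continuous. Take $z$ as in $(\star)$.

For each $i$, every neighborhood of $p_i(z)$ in $\R_{[M]}$ contains $\pi_i(W_{z|n})$ for all large $n$. This is clear if one of these sets is a singleton. Otherwise, let $z'\ne z$ and $z'|i=z|i$. The longest common initial string $s$ of $z$ and $z'$ has length at least $i$, so $\pi_i(W_{s0})$ and $\pi_i(W_{s1})$ have disjoint closures, and $p_i(z')\ne p_i(z)$. Thus $p_i$ isolates $z$. Hence $p_i(z)\in M$, its neighborhoods are Euclidean, and the claim follows.

Consequently, a member of $\cU$ containing the point $(p_i(z))_{i\in\om}$ contains one of the thick sets $W_{z|n}$, a contradiction.
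\end{proof}

\section{Products of groups}
\label{sec:groups}

Fix the partition from Lemma \ref{l:partition}. For $x\in\R$ define $e_x\in\Z_2^{\Q}$ by
\[
e_x(q)=\begin{cases}1,&\text{if }q<x,\\ 0,&\text{if }q\ge x.\end{cases}
\]
For $x<y$, the functions $e_x$ and $e_y$ differ exactly on $\Q\cap[x,y)$. Consider the subgroups
\[
G=\langle e_x: x\in A\cup C\rangle,\qquad H=\langle e_x: x\in B\cup C\rangle .
\]
Let $\cL$ (respectively, $\cR$) be the family of ranges of nondecreasing (respectively, nonincreasing) sequences of rationals that converge to a point of $C$. Both families contain all singletons, because $\Q\subset C$. Put
\begin{align*}
\sg G1&=(G,\cL\cup\cR), & \sg H1&=(H,\cL\cup\cR),\\
\sg G2&=(G,\cL), & \sg H2&=(H,\cR).
\end{align*}

\begin{proposition}\label{p:groups}
All four groups have Lindel\"of countable powers. The groups $\sg G2$ and $\sg H2$ are separable.
\end{proposition}

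\begin{proof}
Let $X$ be the closed subspace $A\cup C$ of $\R_{[A]}$. The map $x\mapsto e_x$ from $X$ to $\sg G1$ is continuous. Indeed, the points of $C$ are isolated, and a point of $A$ lies in an open interval missing any given $S\in\cL\cup\cR$, since $\overline S\subset C$. Hence
\[
\om\times X^\om\to\sg G1,\qquad (n,(x_i))\mapsto\sum_{i<n}e_{x_i},
\]
is a continuous surjection. The set $\om$ of natural numbers is closed and discrete in $X$, so $(\om\times X^\om)^\om$ is homeomorphic to a closed subspace of $X^\om$. By Proposition \ref{p:power}, $\sg G1^\om$ is Lindel\"of. The same argument applies to $\sg H1$, and the topologies of $\sg G2$ and $\sg H2$ are coarser.

If $x$ is irrational, each $S\in\cL$ misses some interval $[x,x+\varepsilon)$. So in $\sg G2$ each generator $e_x$ with $x$ irrational is the limit of $e_q$ as $q\in\Q$ decreases to $x$. Therefore the countable subgroup $\langle e_q:q\in\Q\rangle$ is dense. For $\sg H2$, let $q$ increase to $x$.
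\end{proof}

We now apply bisection to an arbitrary $g\in\Z_2^{\Q}$. Start with $[a_0,b_0]=[0,1]$. If $m$ is the midpoint of $[a_n,b_n]$, put
\[
[a_{n+1},b_{n+1}]=\begin{cases}[m,b_n],&\text{if }g(m)=1,\\ {}[a_n,m],&\text{if }g(m)=0.\end{cases}
\]
Let $r(g)$ be the common point of these intervals, and let $L(g)=\{a_n:n\in\om\}$ and $R(g)=\{b_n:n\in\om\}$.

\begin{lemma}\label{l:bisection}
\begin{enumerate}
\item[\rm(a)] The map $r$ is continuous in the topology of pointwise convergence, and $r(e_x)=x$ for $x\in[0,1]$.
\item[\rm(b)] If $g'$ agrees with $g$ on $L(g)$, then $r(g')\ge r(g)$. If $g'$ agrees with $g$ on $R(g)$, then $r(g')\le r(g)$.
\item[\rm(c)] If $g\in G$, $h\in H$ and $r(g)=r(h)$, then $r(g)\in C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $n$th interval has length $2^{-n}$ and depends on finitely many values of $g$. For $g=e_x$ it contains $x$, by induction on $n$.

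(b) If $r(g')<r(g)$, then at the first midpoint $m$ where the two bisections differ, $g$ chooses the right half and $g'$ the left. So $m\in L(g)$ and $g'(m)\ne g(m)$. The second assertion is symmetric.

(c) Suppose that $x=r(g)$ is irrational. For large $n$, both $a_n$ and $b_n$ are earlier midpoints, so $g(a_n)=1$ and $g(b_n)=0$. Thus $g$ is not constant near $x$. But each generator of $G$, and hence each element, is constant near every point of $B$. As $B$ contains no rationals, $r(G)$ misses $B$. Likewise $r(H)$ misses $A$.
\end{proof}

\begin{theorem}\label{t:main}
The groups $\sg G1$, $\sg H1$, $\sg G2$, $\sg H2$ have Lindel\"of countable powers. Neither $\sg G1\times\sg H1$ nor $\sg G2\times\sg H2$ is $\SG$-factorizable, so neither is $\R$-factorizable. Moreover:
\begin{enumerate}
\item[\rm(1)] the discrete Suslin number of $\sg G1\times\sg H1$ is $2^\om$;
\item[\rm(2)] $\sg G2\times\sg H2$ is separable and not normal, and its extent is $2^\om$.
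\end{enumerate}
Both suprema are attained.
\end{theorem}

\begin{proof}
Proposition \ref{p:groups} gives the Lindel\"of property and separability. In $G\times H$ consider the sets
\begin{gather*}
P=\{(g,h):r(g)\ge r(h)\},\qquad E=\{(g,h):r(g)=r(h)\},\\
E_c=\{(g,h):r(g)=r(h)=c\},\quad c\in C_0.
\end{gather*}
By Lemma \ref{l:bisection}(a), $P$ and $E$ are closed and $P\setminus E$ is open in $\sg G2\times\sg H2$, and $(e_c,e_c)\in E_c$. By Lemma \ref{l:bisection}(c), the sets $E_c$ partition $E$.

Let $(g,h)\in E_c$. Since $c\in C$, we have $L(g),L(h)\in\cL$ and $R(g),R(h)\in\cR$. The pairs $(g',h')$ with $g'=g$ on $L(g)$ and $h'=h$ on $R(h)$ therefore form a neighborhood $O$ of $(g,h)$ in $\sg G2\times\sg H2$. By Lemma \ref{l:bisection}(b),
\[
r(g')\ge c\ge r(h')\qquad\text{for all }(g',h')\in O.
\]
Hence $O\subset P$ and $O\cap E\subset E_c$. It follows that \emph{$P$ is clopen and the family $\{E_c:c\in C_0\}$ is discrete} in $\sg G2\times\sg H2$, and so also in the finer topology of $\sg G1\times\sg H1$.

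(1) In $\sg G1\times\sg H1$ we may require $g'=g$ on $L(g)\cup R(g)$ and $h'=h$ on $L(h)\cup R(h)$, which forces $r(g')=r(h')=c$. So the $2^\om$ sets $E_c$ are open.

(2) The set $\{(e_c,e_c):c\in C_0\}$ picks one point from each $E_c$, so it is closed and discrete in $\sg G2\times\sg H2$. By Jones' lemma, this product is not normal.

In both cases the upper bound follows from $|G\times H|=2^\om$.

Finally, the indicator function of $P$ is continuous on both products. Suppose that it equals $\psi\circ\ph$, where $\ph$ is a homomorphism to a semitopological group $T$ with a countable network $\mathcal N$ and $\psi\colon T\to\R$ is continuous. For $x,y\in C_0$ put
\[
u_x=\ph(e_x,0),\qquad V_y=\{t\in T:\psi(t\cdot\ph(0,e_y))>1/2\}.
\]
The set $V_y$ is open, and $u_x\in V_y$ if and only if $(e_x,e_y)\in P$, that is, $x\ge y$. Choose $N_y\in\mathcal N$ with $u_y\in N_y\subset V_y$. Since $C_0$ is uncountable, $N_x=N_y$ for some $x<y$. Then $u_x\in V_y$, a contradiction.
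\end{proof}

\begin{remark}
The argument also applies to the particular free Boolean groups chosen in \cite{Rez}. There the set $C$ has $2^\om$ points in every interval, so after a decreasing homeomorphism of $\R$ we may assume $\Q\subset C$. The groups are then free over $X_k=A\cup C$ and $Y_k=B\cup C$, $k=1,2$. Points of $A$ and $B$ have Euclidean neighborhoods. A point $c\in C$ is isolated in $X_1$ and $Y_1$, and has basic neighborhoods $[c,c+\varepsilon)$ in $X_2$ and $(c-\varepsilon,c]$ in $Y_2$.

In the first factor, use the indicator of $\{q:q\le x\}$ as $e_x$. This changes only the generators with rational $x$ and affects none of the arguments. The maps $x\mapsto e_x$ from $X_k$ to $\sg Gk$ and from $Y_k$ to $\sg Hk$ are then continuous, as in Proposition \ref{p:groups}, and extend to continuous homomorphisms of the free groups. The preimages of $P$ and $E_c$ play the same roles as above. The Lindel\"of property, and separability for $k=2$, hold because the free groups are continuous images of $\om\times X_k^\om$ and $\om\times Y_k^\om$.
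\end{remark}

\end{document}
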